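\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\BC{\mathbb{C}}
\def\BZ{\mathbb{Z}}
\def\PP{\mathcal{P}}
\def\Aut{\operatorname{Aut}}
\def\Ind{\operatorname{Ind}}
\def\Sym{\operatorname{Sym}}
\def\ol{\overline}
\numberwithin{equation}{section}
\newtheorem*{main1}{Theorem A}
\newtheorem*{main2}{Theorem B}
\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Higher indicators for doubles of symmetric groups]{On the Signs of Higher Indicators for Doubles of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courter conjectured that the higher Frobenius-Schur indicators of the Drinfeld double of a symmetric group are non-negative. We prove part of this conjecture. We show that the cycles of a permutation whose lengths are not repeated can be discarded from the problem. Consequently, the conjecture holds for all $m$ and $n$ for the simple $D(S_n)$-modules supported on permutations whose nontrivial cycles have distinct lengths. Combined with Schauenburg's computations, the reduction covers more than five sixths of the permutations of any degree. We also express the $m$-th indicators as multiplicities in an explicit representation under an arithmetic condition on the cycle type. This proves the conjecture for all simple modules when $m$ is a Hall divisor of the exponent of $S_n$.
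\end{abstract}
\maketitle

\section{Introduction}
The Frobenius-Schur indicators $\nu_m(V)$ of a module $V$ over a semisimple complex Hopf algebra were introduced in \cite{LM} and developed in \cite{KSZ}. They are invariants of the tensor category of modules \cite{NS}. Each of them is the trace of an operator of finite order, so it is a cyclotomic integer, but in general there is no reason for it to be non-negative or even real.

The symmetric groups behave unusually well in this respect. Scharf \cite{Sc} proved that the number of $m$-th roots of $z\in S_n$, as a function of $z$, is a character of $S_n$. Equivalently, all the higher indicators of $S_n$ are non-negative integers. His proof realizes this function as a sum of characters induced from linear characters of centralizers, now called higher Lie characters.

The simple modules of the Drinfeld double $D(S_n)$ are indexed by the pairs $(g,\chi)$, where $g$ runs over representatives of the conjugacy classes of $S_n$ and $\chi$ over the irreducible characters of the centralizer $C(g)$. We write $\nu_m(g,\chi)$ for the $m$-th indicator of the corresponding module. The indicators of $S_n$ itself are those with $g=1$. The following conjecture appears in \cite{Co}.

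\begin{conj}[Courter]
For all positive integers $m$ and $n$, all the indicators $\nu_m(g,\chi)$ of $D(S_n)$ are non-negative.
\end{conj}

It is known that $\nu_2(g,\chi)=1$ \cite{KMM} (see also \cite{GM}), and that all the $\nu_m(g,\chi)$ are rational integers \cite{IMM}. The conjecture was verified by computer for $n\le 10$ by Courter \cite{Co}, and for $n\le 18$ by Schauenburg \cite{Sch}.

We do not settle the conjecture in full. We prove it for two families in which both $m$ and $n$ are unbounded. Call a permutation $g$ of a finite set \emph{$m$-nonnegative} if $\nu_m(g,\chi)\ge 0$ for every $\chi$. Fixed points are counted as cycles of length one, and a cycle of $g$ is \emph{repeated} if $g$ has another cycle of the same length. Our first result shows that only the repeated cycles matter.

\begin{main1}
Let $g\in S_n$ and $m\ge 1$. If the restriction of $g$ to every union of its repeated cycles is $m$-nonnegative, then $g$ is $m$-nonnegative. In particular, if the cycles of $g$ of length greater than one have distinct lengths, then $\nu_m(g,\chi)\ge 0$ for all $m$ and $\chi$.
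\end{main1}

Our second result extends Scharf's construction to the double. Put
$$
\PP(g)=\{(x,y)\in S_n\times S_n \mid y=gx,\ x^m=y^m=1\}.
$$
The group $C(g)$ acts on $\PP(g)$ by conjugation, and the stabilizer of $(x,y)$ is $\Aut(x,y)=C(x)\cap C(y)$. In Section 3 we specify a linear character $\lambda_y$ of $C(y)$. For a prime $p$, we write $m_p$ for the largest power of $p$ dividing $m$.

\begin{main2}
Let $g\in S_n$ and $m\ge1$. Suppose that $g=1$, or that for every prime $p\mid m$ no nonempty union of cycles of $g$ has cardinality divisible by $p\,m_p$. Then
$$
\nu_m(g,\chi)=\sum_{(x,y)\in \PP(g)/C(g)}\langle \lambda_y,\chi\rangle_{\Aut(x,y)}\ \ge\ 0
$$
for every irreducible character $\chi$ of $C(g)$. In particular, if $m$ is a Hall divisor of the exponent of $S_n$, then all the $m$-th indicators of $D(S_n)$ are non-negative.
\end{main2}

The case $g=1$ is Scharf's theorem, and the use of the characters $\lambda_y$ is his idea. Both theorems come from replacing the equation $x^m=(gx)^m=z$, which governs the indicators, by the equation $x^m=(gx)^m=1$ together with a condition on how $z$ acts on its solutions.

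The paper is arranged as follows. In Section 2, we carry out this replacement and prove Theorem A. Section 3 contains the proof of Theorem B. In Section 4, we combine the two theorems, prove strict positivity for even $m$ when the nontrivial cycles have distinct lengths, estimate the proportion of permutations covered, and describe what remains of the conjecture.

\section{Good automorphisms}
Throughout, $m$ is a fixed positive integer, $X$ is a finite set and $g\in\Sym(X)$. Permutations are composed from right to left, and a cycle is identified with its support when convenient. If $Y\subseteq X$ is stable under a permutation $z$, the restriction is denoted by $z_Y$. The empty permutation is regarded as $m$-nonnegative.

A class function on a finite group is positive definite if, and only if, it is a non-negative linear combination of irreducible characters. Such functions are closed under sums, outer products and induction. The characteristic function of a subgroup $B$ of a group $G$ is positive definite, since it is a diagonal matrix coefficient of the permutation representation on $G/B$.

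For $z\in C(g)$, let
$$
\gamma(g,z)=\#\{x\in\Sym(X)\mid x^m=(gx)^m=z\}.
$$
This is a class function on $C(g)$. The indicator formula of \cite{KSZ} for doubles, in the form used in \cite{IMM,Sch}, reads
\begin{equation}\label{eq:nu}
\nu_m(g,\chi)=\frac{1}{|C(g)|}\sum_{z\in C(g)}\gamma(g,z)\,\ol{\chi(z)}.
\end{equation}
Some conventions have $\chi$ in place of $\ol\chi$. This makes no difference, because $\gamma$ is real and the indicators are integers \cite{IMM}. Thus $g$ is $m$-nonnegative if, and only if, $\gamma(g,\cdot)$ is positive definite.

Fix $z\in C(g)$, and let $\ol X$ be the set of cycles of $z$. Any $x\in C(z)$ induces a permutation $\ol x$ of $\ol X$ which preserves the lengths of these cycles. Let $v$ be a cycle of $\ol x$ of length $e(v)$, and let $d$ be the common length of the cycles of $z$ belonging to $v$. On their union, $x^{e(v)}$ acts as $z^{h(v)}$ for a unique $h(v)\in\BZ/d$. We call $h(v)$ the \emph{holonomy} of $x$ along $v$.

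Now fix a length-preserving permutation $\ol x$ of $\ol X$, and put $\ol y=\ol g\,\ol x$. We call the cycles of $\ol x$ \emph{black vertices}, the cycles of $\ol y$ \emph{white vertices}, and the orbits of $\langle\ol x,\ol y\rangle$ on $\ol X$ \emph{components}. All cycles of $z$ in a component $K$ have the same length $d_K$. The following is the usual count of cyclic coverings of a graph.

\begin{lemma}\label{l:lift}
For each component $K$ there exist $c_K\in\BZ/d_K$ and an integer $\beta_K\ge0$ with the following property. Assign an element $h(v)\in\BZ/d_K$ to each vertex $v$ of each component $K$. Then the number of $x\in C(z)$ inducing $\ol x$, for which $x$ and $y=gx$ have the assigned holonomies, is $\prod_K d_K^{\,\beta_K}$ if
\begin{equation}\label{eq:balance}
\sum_{w\subseteq K\ \mathrm{white}}h(w)-\sum_{b\subseteq K\ \mathrm{black}}h(b)=c_K
\end{equation}
for every $K$, and is zero otherwise.
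\end{lemma}
\begin{proof}
The choices over different components are independent, so consider one component $K$ and put $d=d_K$. Choose a point $a_i$ in each cycle $i\in K$. Write
$$
g(a_i)=z^{\eta_i}(a_{\ol g i}),\qquad x(a_i)=z^{\xi_i}(a_{\ol x i}).
$$
The lifts of $\ol x$ correspond bijectively to the vectors $\xi\in(\BZ/d)^K$, and their holonomies are
$$
h(b)=\sum_{i\in b}\xi_i,\qquad h(w)=\sum_{i\in w}(\xi_i+\eta_{\ol x i}).
$$
Regard $i\in K$ as an edge joining the black and the white vertex which contain it. We obtain a connected bipartite graph, say with $V$ vertices. Consider the homomorphism $(\BZ/d)^K\to(\BZ/d)^V$ which sums $\xi$ over the edges at each vertex. Its image consists of the vectors whose black and white coordinate sums agree. Indeed, this condition is necessary, and any vector satisfying it is obtained by solving successively at the leaves of a spanning tree. The kernel therefore has order $d^{|K|-V+1}$. The lemma follows with $\beta_K=|K|-V+1$ and $c_K=\sum_{i\in K}\eta_i$.
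\end{proof}

We define $\PP(g)$ and $\Aut(x,y)$ for permutations of $X$ as in the introduction.

\begin{definition}
Let $(x,y)\in\PP(g)$. An element $z\in\Aut(x,y)$ is \emph{good} if, whenever a cycle $u$ of $x$ or of $y$ meets a cycle $t$ of $z$, we have
$$
|u\cap t|=1\qquad\text{and}\qquad \gcd\big(m/|u|,\,|t|\big)=1.
$$
\end{definition}

\begin{proposition}\label{p:good}
For every $z\in C(g)$, the number $\gamma(g,z)$ equals the number of pairs $(x,y)\in\PP(g)$ of which $z$ is a good automorphism.
\end{proposition}
\begin{proof}
In both counts $x$ commutes with $z$. We compare the contributions of the permutations $x$ inducing a fixed $\ol x$.

Let $y=gx$. The equations $x^m=y^m=z$ hold if, and only if, every vertex $v$ of every component $K$ satisfies $e(v)\mid m$ and $(m/e(v))\,h(v)=1$ in $\BZ/d_K$. This is possible only when
\begin{equation}\label{eq:coprime}
e(v)\mid m\quad\text{and}\quad \gcd\big(m/e(v),d_K\big)=1\qquad\text{for all } K \text{ and all } v\subseteq K,
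\end{equation}
and then it means that $h(v)=(m/e(v))^{-1}$.

On the other hand, let $o$ be the order of $h(v)$. A cycle of $x$ or $y$ lying over $v$ has length $e(v)\,o$, and it meets each cycle of $z$ belonging to $v$ in $o$ points. Hence $(x,y)$ belongs to $\PP(g)$ and has $z$ as a good automorphism if, and only if, \eqref{eq:coprime} holds and all holonomies are zero.

Assume \eqref{eq:coprime}. By Lemma \ref{l:lift}, it suffices to show that
\begin{equation}\label{eq:equal}
\sum_{w\subseteq K\ \mathrm{white}}(m/e(w))^{-1}=\sum_{b\subseteq K\ \mathrm{black}}(m/e(b))^{-1}\qquad\text{in }\BZ/d_K
\end{equation}
for each $K$. Let $p$ be a prime dividing $d_K$. Then $m_p\mid e(v)$ for every vertex $v$ of $K$, and modulo the $p$-part of $d_K$ we have
$$
(m/e(v))^{-1}\equiv \big(e(v)/m_p\big)\,(m/m_p)^{-1}.
$$
The lengths of the vertices of either color add up to $|K|$. So both sides of \eqref{eq:equal} are congruent to $(|K|/m_p)(m/m_p)^{-1}$, as required.
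\end{proof}

In general the good automorphisms of a pair do not form a subgroup. They do in the following situation.

\begin{lemma}\label{l:cyclic}
Let $(x,y)\in\PP(g)$, and suppose that $\langle x,y\rangle$ is transitive on $X$ and that $g$ has a cycle $c$ which is not repeated. Then $\Aut(x,y)$ is cyclic, and its good elements form a subgroup.
\end{lemma}
\begin{proof}
Put $A=\Aut(x,y)$. By transitivity, $A$ acts freely on $X$. Since $A$ commutes with $g$, it preserves $c$. Restriction to $c$ thus embeds $A$ in the centralizer of $g_c$ in $\Sym(c)$, which is cyclic.

All cycles of an element $z\in A$ have length equal to its order $d$. For a cycle $u$ of $x$ or $y$, let $A_u$ be the stabilizer of the set $u$ in $A$. Then $u$ meets each cycle of $z$ in at most one point if, and only if, $\langle z\rangle\cap A_u=1$. Since $A$ is cyclic, this says that $d$ is prime to $|A_u|$. Therefore $z$ is good if, and only if, $d$ is prime to $\prod_u |A_u|\,(m/|u|)$. The elements of a cyclic group whose orders are prime to a given integer form a subgroup.
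\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose first that $g$ has a cycle $c$ which is not repeated. For a union $Y$ of cycles of $g$ containing $c$, and for $a\in C(g_Y)$, let $\kappa_Y(a)$ be the number of pairs in $\PP(g_Y)$ which generate a transitive group on $Y$ and have $a$ as a good automorphism. This is a class function on $C(g_Y)$. By Lemma \ref{l:cyclic}, it is a sum of characteristic functions of subgroups, so it is positive definite.

Given $(x,y)\in\PP(g)$, let $Y$ be the orbit of $\langle x,y\rangle$ containing $c$. It is a union of cycles of $g$, because $g=yx^{-1}$. Every $z\in\Aut(x,y)$ preserves $c$, and hence preserves $Y$. Moreover, $z$ is good if, and only if, its restrictions to $Y$ and to $Y'=X\setminus Y$ are good. Applying Proposition \ref{p:good} to $g$ and to $g_{Y'}$, we obtain
$$
\gamma(g,z)=\sum_{Y:\ zY=Y}\kappa_Y(z_Y)\,\gamma(g_{Y'},z_{Y'}),
$$
where $Y$ runs over unions of cycles of $g$ containing $c$. The stabilizer of $Y$ in $C(g)$ is $C(g_Y)\times C(g_{Y'})$. Consequently,
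\begin{equation}\label{eq:rec}
\gamma(g,\cdot)=\sum_{Y}\Ind_{C(g_Y)\times C(g_{Y'})}^{C(g)}\big(\kappa_Y\otimes\gamma(g_{Y'},\cdot)\big),
\end{equation}
where $Y$ now runs over representatives of the $C(g)$-orbits of such sets. Thus $g$ is $m$-nonnegative whenever its restrictions to all unions of cycles not containing $c$ are $m$-nonnegative.

Now let $g$ satisfy the hypothesis of the theorem. We show by induction on $|Z|$ that $g_Z$ is $m$-nonnegative for every union $Z$ of cycles of $g$. If all these cycles are repeated in $g$, this is the hypothesis. Otherwise $g_Z$ has a cycle which is not repeated, and the preceding paragraph applies to $g_Z$. Taking $Z=X$ proves the first assertion.

If the nontrivial cycles of $g$ have distinct lengths, then every repeated cycle is a fixed point. Identity permutations are $m$-nonnegative by Scharf's theorem \cite{Sc}, which is also the case $g=1$ of Theorem B. This proves the second assertion.
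\end{proof}

\section{Proof of Theorem B}
We first choose the characters $\lambda_y$. For a positive integer $f$, define
$$
\varphi_f(r)=\exp\Big(2\pi i\,r\sum_{q\mid f}\frac{f}{f_q^{\,2}}\Big)\qquad (r\in\BZ/f),
$$
where $q$ runs over the prime divisors of $f$. Since $f/f_q$ is prime to $q$, this is a faithful character of $\BZ/f$. If $y$ has $k_f$ cycles of length $f$, then $C(y)\cong\prod_f(\BZ/f)\wr S_{k_f}$, where $1\in\BZ/f$ acts on a cycle as $y$. Let $\lambda_y$ be the linear character which is $\varphi_f$ on each copy of $\BZ/f$ and is trivial on each $S_{k_f}$.

Explicitly, $\lambda_y(z)$ is a product over the orbits of $\langle z\rangle$ on the set of cycles of $y$. An orbit consisting of $t$ cycles of length $f$, on which $z^t=y^r$, contributes $\varphi_f(r)$. In particular, $\lambda_{aya^{-1}}(aza^{-1})=\lambda_y(z)$ for all $a\in\Sym(X)$. The usual higher Lie characters are defined with $\exp(2\pi i r/f)$. Our choice of $\varphi_f$ is made so that the following lemma holds.

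\begin{lemma}\label{l:vanish}
Let $z\in C(y)$, and let $w$ be a cycle of $\ol y$ of length $e$ consisting of cycles of $z$ of length $d$. The cycles of $y$ over $w$ contribute to $\lambda_y(z)$ a factor $\Lambda_{e,d}(h)$ which depends only on $e$, $d$ and the holonomy $h$ of $y$ along $w$. We have $\Lambda_{e,d}(0)=1$. If $P\subseteq\BZ/d$ is a subgroup of prime order, then
$$
\sum_{s\in P}\Lambda_{e,d}(h+s)=0\qquad\text{for all }h\in\BZ/d.
$$
\end{lemma}
\begin{proof}
Let $o$ be the order of $h$. There are $d/o$ cycles of $y$ over $w$. Each has length $f=eo$, and $z$ permutes them cyclically. Since $y^e=z^h$ on these cycles, we have $z^{d/o}=y^{ej}$ there, where $j$ is the unit modulo $o$ satisfying $jh\equiv d/o\pmod d$. The contribution is therefore $\varphi_{eo}(ej)$.

For a prime $q$ we have $e f/f_q^{\,2}=(e/e_q)^2(o/o_q)/o_q$, and this is an integer if $q\nmid o$. Hence
\begin{equation}\label{eq:Lambda}
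\Lambda_{e,d}(h)=\prod_{q\mid o}\exp\Big(2\pi i\,\frac{(e/e_q)^2J_q}{o_q}\Big),\qquad J_q=j\,\frac{o}{o_q}.
\end{equation}
In particular, $\Lambda_{e,d}(0)=1$. The residue of $h$ modulo $d_q$ has order $o_q$, and the unit $J_q$ modulo $o_q$ is characterized by
$$
J_q\,h\equiv d/o_q\pmod{d_q}.
$$
Thus the factor of \eqref{eq:Lambda} at $q$ depends only on $h$ modulo $d_q$.

Let $|P|=p$. As $h$ runs over a coset of $P$, only the factor at $p$ varies. If $o_p\le p$, the residues modulo $d_p$ of the members of this coset form the subgroup of order $p$. The factor is $1$ at zero, and it takes each primitive $p$-th root of unity once at the other residues. So its sum is zero.

If $o_p\ge p^2$, the residues modulo $d_p$ of the members of the coset are $(1+t\,o_p/p)h$ for $0\le t<p$. The corresponding values of $J_p$ are $(1-t\,o_p/p)J_p$ modulo $o_p$. Since $(e/e_p)^2J_p$ is prime to $p$, the factor runs over a fixed number times all the $p$-th roots of unity. Its sum is again zero.
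\end{proof}

\begin{proof}[Proof of Theorem B]
For $z\in C(g)$, put
$$
\Theta(g,z)=\sum_{\substack{(x,y)\in\PP(g)\\ z\in\Aut(x,y)}}\lambda_y(z).
$$
Grouping the pairs into $C(g)$-orbits gives
$$
\Theta(g,\cdot)=\sum_{(x,y)\in\PP(g)/C(g)}\Ind_{\Aut(x,y)}^{C(g)}\big(\lambda_y|_{\Aut(x,y)}\big).
$$
By \eqref{eq:nu} and Frobenius reciprocity, it suffices to prove that $\Theta(g,z)=\gamma(g,z)$.

Fix $z$ and $\ol x$. We may assume that $e(v)\mid m$ for all vertices $v$, since otherwise $\ol x$ contributes to neither side. For a vertex $v$ of a component $K$, let
$$
H_v=\{h\in\BZ/d_K\mid (m/e(v))\,h=0\},
$$
a subgroup of order $\gcd(m/e(v),d_K)$. A lift $(x,y)$ belongs to $\PP(g)$ if, and only if, $h(v)\in H_v$ for all $v$. By Lemma \ref{l:lift}, the contribution of $\ol x$ to $\Theta(g,z)$ is $\prod_K d_K^{\,\beta_K}\Sigma_K$, where
$$
\Sigma_K=\sum_{h}\ \prod_{w\subseteq K\ \mathrm{white}}\Lambda_{e(w),d_K}(h(w))
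$$
and the sum is over all $h\in\prod_{v\subseteq K}H_v$ satisfying \eqref{eq:balance}. By Proposition \ref{p:good} and its proof, the contribution of $\ol x$ to $\gamma(g,z)$ is $\prod_K d_K^{\,\beta_K}\varepsilon_K$. Here $\varepsilon_K=1$ if $c_K=0$ and all the groups $H_v$ with $v\subseteq K$ are trivial, and $\varepsilon_K=0$ otherwise.

If all these groups are trivial, then $\Sigma_K=\varepsilon_K$. Suppose that a prime $p$ divides $|H_v|$ for some vertex $v$ of $K$. Then $p$ divides both $m$ and $d_K$. We claim that there are a black vertex $b$ and a white vertex $w$ of $K$ with $p\mid |H_b|$ and $p\mid|H_w|$.

If $g=1$, this is clear because $\ol x=\ol y$. In the other case, suppose that the claim fails. Then $m_p$ divides the length of every vertex of one of the two colors, and so $m_p$ divides $|K|$. The union of the cycles of $z$ belonging to $K$ is a nonempty union of cycles of $g$. Its cardinality $d_K|K|$ is divisible by $p\,m_p$, contrary to the hypothesis. This proves the claim.

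Let $P$ be the subgroup of order $p$ in $\BZ/d_K$. It is contained in $H_b$ and in $H_w$. Adding the same element of $P$ to $h(b)$ and to $h(w)$ preserves \eqref{eq:balance}, and defines a free action of $P$ on the index set of $\Sigma_K$. By Lemma \ref{l:vanish}, each orbit contributes zero. Hence $\Sigma_K=0=\varepsilon_K$, and the formula is proved.

Finally, let $m$ be a Hall divisor of the exponent of $S_n$. For each prime $p\mid m$, the number $m_p$ is then the largest power of $p$ not exceeding $n$. Thus $n<p\,m_p$, and every $g\in S_n$ satisfies the hypothesis.
\end{proof}

The hypothesis of Theorem B cannot be omitted from the formula, even when the indicators are known to be positive.

\begin{example}
Take $m=2$, $n=4$, $g=(12)(34)$ and $z=(13)(24)$, so that $n=p\,m_p$ for $p=2$. The square roots of $z$ are the $4$-cycles $(1234)$ and $(1432)$. For either of them, $gx$ is a transposition. Hence $\gamma(g,z)=0$. The pairs in $\PP(g)$ fixed by $z$ are those with $x\in\{1,g,z,gz\}$, and $\lambda_y(z)=1$ for each of them. Hence $\Theta(g,z)=4$.
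\end{example}

\section{Applications}
Let $R(g)$ denote the union of the repeated cycles of $g$. The two theorems combine as follows.

\begin{corollary}\label{c:main}
A permutation $g$ is $m$-nonnegative in each of the following cases:
\begin{enumerate}
\item[(i)] $R(g)$ consists of fixed points;
\item[(ii)] $|R(g)|\le 18$;
\item[(iii)] for every prime $p\mid m$, no nonempty union of repeated cycles of $g$ has cardinality divisible by $p\,m_p$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem A, it suffices to consider the restrictions of $g$ to unions of repeated cycles. These are $m$-nonnegative by Theorem B in cases (i) and (iii). In case (ii), they are $m$-nonnegative by Schauenburg's verification of the conjecture for $n\le18$ \cite{Sch}.
\end{proof}

Only case (ii) depends on a computer calculation. In case (i), the indicators of even degree do not vanish.

\begin{corollary}
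If $m$ is even and the nontrivial cycles of $g$ have distinct lengths, then $\nu_m(g,\chi)\ge1$ for every $\chi$.
\end{corollary}
\begin{proof}
The indicators are integers, so it suffices to show that they are positive. We use induction on the number of nontrivial cycles.

Let $g=1$. In the formula of Theorem B, the pairs with $x^2=1$ contribute $\nu_2(1,\chi)=1$, and the other pairs contribute non-negative integers.

Otherwise, let $c$ be a cycle of length $k\ge2$, and identify it with $\BZ/k$ so that $g(i)=i+1$. The involutory maps $x(i)=-i$ and $y(i)=1-i$ form a transitive pair in $\PP(g_c)$. Its automorphisms are rotations commuting with $x$, so they have order at most $2$. Since $x$ has a fixed point, a good automorphism has order prime to $m$, and is therefore trivial. Thus the characteristic function of the trivial subgroup is one of the summands of $\kappa_c$. It follows that every character of the cyclic group $C(g_c)$ occurs in $\kappa_c$ with a positive coefficient.

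We have $C(g)=C(g_c)\times C(g_{X\setminus c})$. By induction, every irreducible character of $C(g)$ occurs with a positive coefficient in the term $Y=c$ of \eqref{eq:rec}. The other terms are positive definite by Theorem A.
\end{proof}

We next estimate how many permutations are covered for all $m$ simultaneously.

\begin{proposition}
For every $n$, more than two thirds of the elements of $S_n$ satisfy condition {\rm(i)} of Corollary \ref{c:main}, and more than five sixths satisfy condition {\rm(ii)}.
\end{proposition}
\begin{proof}
Let $N_k$ be the number of $k$-cycles of a uniformly random element of $S_n$, and write $N^{(j)}=N(N-1)\cdots(N-j+1)$. Counting permutations with ordered lists of marked cycles shows that the expectation of $\prod_k N_k^{(j_k)}$ is $\prod_k k^{-j_k}$ if $\sum_k kj_k\le n$, and is zero otherwise. In particular, $N_k\ge2$ has probability at most $1/(2k^2)$. So (i) fails with probability at most
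$$
\sum_{k\ge2}\frac1{2k^2}=\frac12\Big(\frac{\pi^2}{6}-1\Big)<\frac13.
$$

Some length $k\ge10$ is repeated with probability at most $\sum_{k\ge10}1/(2k^2)<1/19$. If this does not occur, then $|R(g)|\le Z:=\sum_{k\le9}k\,N_k^{(2)}$. Put $s=\sum_{k\le9}1/k<2.83$. The identity $(N^{(2)})^2=N^{(4)}+4N^{(3)}+2N^{(2)}$ shows that the expectation of $Z^2$ is at most $s^2+4s+18<38$. By Markov's inequality, $Z\ge19$ has probability less than $38/19^2=2/19$. Hence (ii) fails with probability less than $3/19<1/6$.
\end{proof}

\begin{remark}
Courter's conjecture is not proved here for the remaining permutations. Suppose that it fails for some $m$, and let $g\in S_n$ be a counterexample with $n$ minimal. Then every cycle of $g$ is repeated, by Theorem A. Moreover, $g\ne1$ and some nonempty union of cycles of $g$ has cardinality divisible by $p\,m_p$ for a prime $p\mid m$, by Theorem B. For such $g$, the automorphism group of a transitive pair need not be cyclic, and we do not know how to prove that the count in Proposition \ref{p:good} is positive definite.
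\end{remark}

\end{document}
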